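# Maximal singular vectors of nonnegative tensors – the exact range of the Perron–Frobenius theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the Perron–Frobenius theorem and the Collatz–Wielandt formula for $\ell^{p_1,\dots,p_m}$ singular vectors to hold for a nonnegative tensor and all its diagonal scalings. We deduce the exact range of exponents for every zero pattern. For tensors of arbitrary order with entries in $[1,R]$, the threshold on the exponents is $(e+o(1))\log R$. A shifted power method converges throughout the range, at an explicit rate.

## 1. Introduction

Norms of nonnegative tensors occur in rank-one approximation, spectral hypergraph theory and network analysis. Let $f\in\mathbb R^{d_1\times\dots\times d_m}$ be nonnegative with support $S$, let $p\in(1,\infty)^m$, and put
$$f(\mathbf x)=\sum_{a\in S}f_a\,x_{1,a_1}\cdots x_{m,a_m},\qquad \|f\|_p=\max_{\mathbf x\in\mathbb S_+}f(\mathbf x).$$
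Here $\mathbb S_+$ (resp. $\mathbb S_{++}$) is the set of nonnegative (resp. positive) tuples $\mathbf x=(\mathbf x_1,\dots,\mathbf x_m)$ with $\|\mathbf x_i\|_{p_i}=1$ for all $i$. The maximizers are singular vectors in the sense of Lim [14]. We assume that no slice of $f$ vanishes, since such a slice can be deleted.

Gautier and Hein [10, Theorem 1] proved that a weakly irreducible $f$ has a unique positive maximizer, with a Collatz–Wielandt formula, if $(m-1)p_i/(p_i-1)\le\min_{k\ne i}p_k$ for some $i$. We determine the exact range of this theorem. The answer involves three notions.

A *scaling* of $f$ is a tensor $f^{\mathbf c}(\mathbf x)=f(\mathbf c\circ\mathbf x)$, where $\mathbf c>0$ and $\circ$ is the entrywise product.

Each $\mathbf x>0$ defines a probability $\mu^{\mathbf x}(a)=f_ax_{1,a_1}\cdots x_{m,a_m}/f(\mathbf x)$ on $S$. We set
$$\kappa_p(f)=\sup_{\mathbf x>0,\ \mathbf h\neq0}\ \frac{\operatorname{Var}_{\mu^{\mathbf x}}\big(\sum_ih_{i,a_i}\big)}{\mathbb E_{\mu^{\mathbf x}}\sum_ip_ih_{i,a_i}^2}.$$

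Let $\mathcal V=\{(i,j): i\in[m],\,j\in[d_i]\}$. For $B\subset \mathcal V$ put $w_B(a)=\sum_{i:(i,a_i)\notin B}1/p_i$. We call $f$ (or $S$) *$p$-irreducible* if, whenever $B\ne \mathcal V$ and $w_B(a)=0$ for some $a\in S$, there is $b\in S$ with $0<w_B(b)<1$.

Our Collatz–Wielandt ratios on $\mathbb S_{++}$ are
$$\gamma^+(\mathbf x)=f(\mathbf x)\prod_{i=1}^m\max_j\Big(\frac{\partial_{i,j}f(\mathbf x)}{f(\mathbf x)\,x_{i,j}^{p_i-1}}\Big)^{1/p_i}$$
and $\gamma^-$, which has minima in place of maxima.

**Theorem 1.** *For every $f\ge 0$ and $p\in(1,\infty)^m$, the following are equivalent.*

*(i) $f$ is $p$-irreducible and $\kappa_p(f)\le1$.*

*(ii) Every scaling of $f$ has exactly one maximizer in $\mathbb S_{++}$.*

*(iii) For every scaling $g$ of $f$, the ratios of $g$ satisfy $\max_{\mathbb S_{++}}\gamma^-=\|g\|_p=\min_{\mathbb S_{++}}\gamma^+$.*

*In this case the positive maximizer of $f$ is its only maximizer in $\mathbb S_+$ and its only positive singular vector. If $f$ is irreducible, it is also the only nonnegative singular vector.*

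The next two theorems make condition (i) explicit. Define the weighted Hamming distance and diameter by
$$\delta_p(a,b)=\sum_{i:\,a_i\ne b_i}\frac1{p_i},\qquad\delta_p(S)=\max_{a,b\in S}\delta_p(a,b).$$

**Theorem 2.** *(a) $\kappa_p(f)$ is the maximum of $\kappa_p(g)$ over the nonzero subtensors $g$ of size at most $2\times\dots\times2$. For fixed $m$ and rational $p$, condition (i) can be decided in polynomial time.*

*(b) The supremum of $\kappa_p(f)$ over all $f$ with support $S$ is $\delta_p(S)$. Hence every such $f$ has exactly one positive maximizer if and only if $\delta_p(S)\le1$ and $S$ is $p$-irreducible. The last condition is automatic if $\delta_p(S)<1$.*

**Theorem 3.** *Consider tensors of arbitrary order and size with all entries in $[1,R]$.*

*(a) Condition (i) holds if $\min_ip_i\ge1+4\log R$.*

*(b) Let $0<\varepsilon<1$ and $R\ge R_0(\varepsilon)$. Then (i) holds if $\min_ip_i\ge(e+\varepsilon)\log R$. If all $p_i$ equal $(e-\varepsilon)\log R$, some such tensor has a positive singular vector which is not a maximizer.*

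To compute the norm, we start from the $\mathbf x^{(0)}\in\mathbb S_{++}$ whose blocks are constant and iterate
$$x^{(k+1)}_{i,j}=\big(x^{(k)}_{i,j}\,\partial_{i,j}f(\mathbf x^{(k)})/f(\mathbf x^{(k)})\big)^{1/p_i}.\tag{1}$$

**Theorem 4.** *Let $\kappa_p(f)\le\tau$ with $0<\tau\le1$. Then $\mathbf x^{(k)}$ converges to a maximizer, $f(\mathbf x^{(k)})$ is nondecreasing, and*
$$0\le\log\frac{\|f\|_p}{f(\mathbf x^{(k)})}\le\frac{\sum_ip_i^{-1}\log d_i}{1+\tau^{-1}+\dots+\tau^{-k}}.$$
*If $f$ is $p$-irreducible and $\delta_p(S)\le1$, the iterates converge at an asymptotically linear rate, even when $\kappa_p(f)=1$.*

The matrix case goes back to Boyd [7]; see [18] for recent algorithms. Friedland, Gaubert and Han [9] treated tensors with all $p_i\ge m$. The range of [10] was later enlarged by Gautier, Tudisco and Hein [13]. Their condition amounts to $\sum_i1/p_i\le1$, with weak irreducibility in the case of equality (see [20]). Theorem 2(b) shows that this is optimal exactly when two nonzero entries differ in all their indices, and it gives the larger, optimal range for every other pattern. For instance, if $S$ lies in a Hamming ball of radius $s$, then $\min_i p_i>2s$ suffices in every order.

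For positive tensors, Gautier and Tudisco [12] went beyond $\sum_i1/p_i\le1$ by means of Birkhoff contraction ratios; see [11] for matrices. For entries in $[1,R]$ and equal exponents, their criterion requires $p_i>1+(m-1)\frac{R-1}{R+1}$ in the worst case. Theorem 3 removes the dependence on $m$ and finds the sharp asymptotic constant.

All these earlier conditions are invariant under scaling, so each of them implies (i). Theorem 1 does not decide uniqueness for a single tensor that violates (i). We show in Proposition 11 that this question is coNP-hard.

Several of our tools are borrowed. The number $\kappa_p(f)$ is a weighted form of spectral independence [3] under all external fields. Its relation to log-concavity and entropy, used in Lemma 5 and inequality (9), is due for equal weights to Alimohammadi et al. [1] and Anari et al. [2]. Steinberg [19] gave a convex formulation of the matrix problem. The notion of $p$-irreducibility is a weighted version of Nikiforov's tightness [16]. The reduction to two-point distributions parallels Ordentlich and Polyanskiy [17]. Iteration (1) is of Baum–Eagon type [6], and its analysis follows Arimoto [4].

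Section 2 relates $\kappa_p$ to concavity, and Section 3 characterizes the positivity of maximizers. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6. Section 7 treats partially symmetric tensors and hypergraphs, and Section 8 proves Theorem 4.

## 2. Notation and a concavity criterion

To include partially symmetric tensors, we write Sections 2–4 for a *form*
$$f(\mathbf x)=\sum_{a\in S}f_ax^a,\qquad x^a=\prod_{(i,j)\in\mathcal V}x_{i,j}^{n_{i,j}(a)},\qquad f_a>0.$$
Here $m\ge1$, every variable occurs, and the degree $q_i=\sum_jn_{i,j}(a)\ge1$ does not depend on $a$. For a tensor, $q_i=1$ and $n_{i,j}(a)$ is the indicator of $a_i=j$.

Put $\theta_i=q_i/p_i$ and $w_B(a)=\sum_{(i,j)\notin B}n_{i,j}(a)/p_i$. The vector with entries $x_{i,j}^{p_i}$ is written $\mathbf x^{[p]}$, and quotients of vectors are entrywise. We write $D$ for relative entropy.

A probability $\rho$ on $S$ has *marginals* $\rho_i$, the probability vectors with entries $\rho_{i,j}=\mathbb E_\rho n_{i,j}/q_i$. For $\mu^{\mathbf x}(a)=f_ax^a/f(\mathbf x)$ they are
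$$\mu^{\mathbf x}_{i,j}=\frac{x_{i,j}\,\partial_{i,j}f(\mathbf x)}{q_if(\mathbf x)}.$$

A point $\mathbf x\in\mathbb S_+$ is a *singular vector* if $f(\mathbf x)>0$ and $\partial_{i,j}f(\mathbf x)=q_if(\mathbf x)x_{i,j}^{p_i-1}$ for all $(i,j)$. Every maximizer is one, by Lagrange's rule. A singular vector satisfies
$$\mu^{\mathbf x}_{i,j}=x_{i,j}^{p_i}\qquad\text{for all }(i,j),\tag{2}$$
and (2) characterizes the positive ones. For forms, $\gamma^+(\mathbf x)=f(\mathbf x)\prod_i\max_j(\mu^{\mathbf x}_{i,j}/x_{i,j}^{p_i})^{\theta_i}$, and $\gamma^-$ is defined likewise.

For $\mathbf h\in\mathbb R^{\mathcal V}$ let
$$\hat h(a)=\sum_{i,j}n_{i,j}(a)h_{i,j},\qquad W_{\mathbf h}(a)=\sum_{i,j}n_{i,j}(a)p_ih_{i,j}^2.$$
Let $\kappa(\rho)$ be the least $\tau\ge0$ such that $\operatorname{Var}_\rho\hat h\le\tau\,\mathbb E_\rho W_{\mathbf h}$ for all $\mathbf h$. Then $\kappa_p(f)=\sup_{\mathbf x>0}\kappa(\mu^{\mathbf x})$, which is invariant under scaling.

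Two facts will be used repeatedly. First, a bound $\kappa(\rho)\le\tau$ passes to limits of $\rho$. Second, it suffices to test *centred* $\mathbf h$, meaning that $\langle\rho_i,\mathbf h_i\rangle=0$ for all $i$. Indeed, centring changes $\hat h$ by a constant and does not increase $\mathbb E_\rho W_{\mathbf h}$.

**Lemma 5.** *Let $\kappa_p(f)\le\tau$ with $\tau>0$. Then $\Psi_\tau(\mathbf u)=\log f(\mathbf u^{[1/(\tau p)]})$ is concave on $\{\mathbf u>0\}$. Moreover, for $\mathbf x>0$ and $\mathbf r\ge0$,*
$$f(\mathbf x\circ\mathbf r^{[1/(\tau p)]})\le f(\mathbf x)\prod_i\langle\mu^{\mathbf x}_i,\mathbf r_i\rangle^{\theta_i/\tau}.\tag{3}$$

*Proof.* Let $\mathbf u=\mathbf x^{[\tau p]}$, $\mu=\mu^{\mathbf x}$ and $u_{i,j}(t)=u_{i,j}(1+t\tau p_ih_{i,j})$. Along this line, the monomial $x^a$ is multiplied by $\exp(t\hat h(a)-\frac{t^2}2\tau W_{\mathbf h}(a)+O(t^3))$. Thus, for any $\tau>0$,
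$$\Psi_\tau(\mathbf u(t))=\Psi_\tau(\mathbf u)+t\,\mathbb E_\mu\hat h+\tfrac{t^2}2\big(\operatorname{Var}_\mu\hat h-\tau\mathbb E_\mu W_{\mathbf h}\big)+O(t^3).\tag{4}$$
This proves concavity.

Both sides of (3) are continuous and homogeneous of degree $\theta_i/\tau$ in $\mathbf r_i$. We may therefore assume $\mathbf r>0$ and $\langle\mu_i,\mathbf r_i\rangle=1$ for all $i$. The derivative of $\Psi_\tau$ at $\mathbf u$ in the direction $\mathbf u\circ\mathbf r-\mathbf u$ is then $\sum_i\frac{\theta_i}\tau(\langle\mu_i,\mathbf r_i\rangle-1)=0$. Concavity gives (3). ∎

**Lemma 6.** *(a) If $\mathbf x\in\mathbb S_{++}$ is a maximizer, then $\kappa(\mu^{\mathbf x})\le1$.*

*(b) Given $\mathbf x>0$, put $z_{i,j}=(\mu^{\mathbf x}_{i,j})^{1/p_i}$ and $\mathbf c=\mathbf x/\mathbf z$. Then $\mathbf z$ is a positive singular vector of $f^{\mathbf c}$, and the probability which $f^{\mathbf c}$ associates with $\mathbf z$ is $\mu^{\mathbf x}$.*

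*Proof.* (a) Take $\tau=1$ and a centred $\mathbf h$ in (4). By (2), the blocks of $\mathbf u(t)$ are probability vectors for small $t$. So $t=0$ is a local maximum, and the coefficient of $t^2$ is nonpositive.

(b) The associated probability is $\mu^{\mathbf c\circ\mathbf z}=\mu^{\mathbf x}$, so (2) holds. ∎

## 3. Irreducibility and positive maximizers

The following result needs no restriction on $p\in(1,\infty)^m$.

**Proposition 7.** *If $f$ is $p$-irreducible, every maximizer in $\mathbb S_+$ is positive. Otherwise some scaling of $f$ has no positive maximizer.*

*Proof.* Let $f$ be $p$-irreducible and let $\mathbf x$ be a maximizer with support $B\ne\mathcal V$. Since $f(\mathbf x)>0$, some $a$ has $w_B(a)=0$. Hence some $b$ has $0<w_B(b)<1$.

Replace each zero entry $x_{i,j}$ by $t^{1/p_i}$. The value of $f$ grows by at least $Ct^{w_B(b)}$ with $C>0$, while the norms of the blocks become $1+O(t)$. For small $t$ this contradicts maximality.

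Now let $B$ violate the definition. Write $f=f_0+f_1$, where $f_0\ne0$ collects the monomials with $w_B=0$. The monomials of $f_1$ have $w_B\ge1$. Let $\mathbf c$ equal $1$ on $B$ and $\varepsilon\le1$ elsewhere. For $\mathbf x\in\mathbb S_{++}$ put
$$t=\max_i\sum_{j:(i,j)\notin B}x_{i,j}^{p_i}>0,\qquad\theta=\min(1,\theta_1,\dots,\theta_m).$$
By homogeneity, $f_0(\mathbf x)\le\|f_0\|_p(1-t)^\theta\le\|f_0\|_p(1-\theta t)$. Each monomial of $f_1$ satisfies $x^a\le t^{w_B(a)}\le t$, so $f_1^{\mathbf c}(\mathbf x)\le\varepsilon f(\mathbf 1)t$. If $\varepsilon f(\mathbf 1)<\theta\|f_0\|_p$, we obtain $f^{\mathbf c}(\mathbf x)<\|f_0\|_p\le\|f^{\mathbf c}\|_p$. ∎

**Remark 8.** For tensors, $p$-irreducibility is automatic if $\sum_i1/p_i<1$. If $\sum_i1/p_i=1$, the condition $0<w_B(b)<1$ says that $b$ has indices both inside and outside $B$. The notion then coincides with weak irreducibility.

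If $f$ is irreducible in the sense of [9], every $B$ as in the definition admits some $b\in S$ with exactly one index $(i,j)$ outside $B$. So $f$ is $p$-irreducible for all $p$. Moreover, its nonnegative singular vectors are positive, as observed in [10]. Otherwise the choice $B=\operatorname{supp}\mathbf x$ would give $\partial_{i,j}f(\mathbf x)>0=x_{i,j}$.

## 4. Collatz–Wielandt bounds and proof of Theorem 1

For $\mathbf x\in\mathbb S_{++}$, both $\mu_i^{\mathbf x}$ and $(x_{i,j}^{p_i})_j$ are probability vectors. Hence $\gamma^-(\mathbf x)\le f(\mathbf x)\le\gamma^+(\mathbf x)$, with equalities if $\mathbf x$ is a singular vector.

*(i) implies (ii) and (iii).* Since (i) is invariant under scaling, it suffices to treat $f$. Apply (3) with $\tau=1$ and $\mathbf r=(\mathbf y/\mathbf x)^{[p]}$, where $\mathbf y\in\mathbb S_+$. This gives
$$f(\mathbf y)\le f(\mathbf x)\prod_i\Big(\sum_j\frac{\mu^{\mathbf x}_{i,j}}{x_{i,j}^{p_i}}\,y_{i,j}^{p_i}\Big)^{\theta_i}\le\gamma^+(\mathbf x).$$
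Therefore
$$\gamma^-(\mathbf x)\le f(\mathbf x)\le\|f\|_p\le\gamma^+(\mathbf x)\qquad(\mathbf x\in\mathbb S_{++}).\tag{5}$$
In particular, every positive singular vector is a maximizer. By Proposition 7 all maximizers are positive, and (5) is an equality at each of them. This proves (iii).

Suppose that $\mathbf x\ne\mathbf y$ are maximizers. By concavity, $\Psi_1$ is constant on the segment from $\mathbf x^{[p]}$ to $\mathbf y^{[p]}$. The line through these points meets the positive orthant in an open segment, which is bounded because it lies in a product of simplices. Since $\Psi_1$ is real analytic there, it is constant on this whole segment. By continuity of $f$, an endpoint yields a maximizer with a zero entry, contrary to Proposition 7. This proves (ii) and, with Remark 8, the last assertions of the theorem.

*(iii) implies (i).* If $\gamma^-(\mathbf x)=\|g\|_p$, then $\mathbf x$ is a positive maximizer of $g$. So $f$ is $p$-irreducible by Proposition 7. Given $\mathbf x>0$, take $\mathbf z,\mathbf c$ from Lemma 6(b). Then $\|f^{\mathbf c}\|_p\le\gamma^+(\mathbf z)=f^{\mathbf c}(\mathbf z)$, and Lemma 6(a) gives $\kappa(\mu^{\mathbf x})\le1$.

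*(ii) implies (i).* By Proposition 7, $f$ is $p$-irreducible. Hence, for each $\mathbf y\in\mathbb R^{\mathcal V}$, the scaling by $e^{\mathbf y}$ has a unique maximizer $\mathbf z(\mathbf y)$ in $\mathbb S_+$, and it is positive. Put
$$N(\mathbf y)=\log\max_{\mathbf z\in\mathbb S_+}\sum_af_ae^{\hat y(a)}z^a.$$
Danskin's theorem [8] states that a maximum of smooth functions over a compact parameter set can be differentiated at a unique maximizer. Thus
$$\partial_{i,j}N(\mathbf y)=q_i\,\mu_{i,j}^{e^{\mathbf y}\circ\mathbf z(\mathbf y)}.$$

Fix $\mathbf x>0$ and put $\mu=\mu^{\mathbf x}$. The continuous function $N(\mathbf y)-\mathbb E_\mu\hat y$ depends only on $\hat y$ modulo constants. Testing with one fixed positive $\mathbf z$ gives
$$N(\mathbf y)-\mathbb E_\mu\hat y\ge\max\hat y-\mathbb E_\mu\hat y-C\ge(\min_a\mu(a))(\max\hat y-\min\hat y)-C.$$
So this function has a minimizer $\mathbf y$. Its gradient vanishes there, which says that $\rho=\mu^{e^{\mathbf y}\circ\mathbf z(\mathbf y)}$ has the same marginals as $\mu$.

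Now $\log(\rho/\mu)$ equals $\hat h$ plus a constant for some $\mathbf h$. Hence
$$D(\rho\|\mu)+D(\mu\|\rho)=\mathbb E_\rho\hat h-\mathbb E_\mu\hat h=0,$$
and $\rho=\mu$. Lemma 6(a), applied to the scaling by $e^{\mathbf y}$, gives $\kappa(\mu)\le1$. ∎

## 5. Subtensors and zero patterns

By centring, $\kappa(\rho)>\tau$ holds if and only if some $\mathbf h$ satisfies
$$\mathbb E_\rho\hat h=0\qquad\text{and}\qquad\mathbb E_\rho(\hat h^2-\tau W_{\mathbf h})>0.\tag{6}$$

**Lemma 9.** *If some vector $\omega\ge0$ satisfies $\langle\omega,\alpha\rangle=0$ and $\langle\omega,\beta\rangle>0$, then so does a nonnegative vector with at most two nonzero entries.*

*Proof.* Maximize $\langle\omega,\beta\rangle$ over the polytope $\{\omega\ge0,\ \sum_j\omega_j=1,\ \langle\omega,\alpha\rangle=0\}$. Its vertices have at most two nonzero entries. ∎

*Proof of Theorem 2.* (a) Letting entries of $\mathbf x$ tend to zero shows that $\kappa_p(g)\le\kappa_p(f)$ for every nonzero subtensor $g$.

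Conversely, suppose that (6) holds for $\rho=\mu^{\mathbf x}$. After multiplication by $f(\mathbf x)$, both expressions in (6) are linear in each block $\mathbf x_i$. Apply Lemma 9 to the blocks one after another. We obtain (6) at a point with at most two nonzero entries per block. The corresponding subtensor $g$ has $\kappa_p(g)>\tau$.

For fixed $m$ and rational $p$, the Tarski–Seidenberg theorem turns $\kappa_p(g)\le1$ into a fixed Boolean combination of polynomial inequalities in the entries of $g$. There are at most $\prod_id_i^2$ subtensors to test.

To test $p$-irreducibility, start from the set $B$ of indices of some $a\in S$. As long as some $b$ has $0<w_B(b)<1$, add the indices of $b$ to $B$. If this process stops at $B\ne\mathcal V$, then $B$ violates the definition. Conversely, if $B'$ violates the definition and $w_{B'}(a)=0$, the process started at $a$ stays inside $B'$, because $w_{B'}\le w_B$. It therefore suffices to try every $a\in S$.

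(b) We argue for general forms. As the coefficients vary, $\mu^{\mathbf x}$ runs through all positive probabilities on $S$. By taking limits, the supremum equals $\sup_\rho\kappa(\rho)$ over all probabilities on $S$.

Since (6) is linear in $\rho$, Lemma 9 restricts this supremum to those $\rho$ with masses $t$ and $1-t$ at two points $a,b$. For such $\rho$, we have $\operatorname{Var}_\rho\hat h=t(1-t)(\hat h(a)-\hat h(b))^2$. The Cauchy–Schwarz inequality and its equality case give
$$\kappa(\rho)=\sum_{i,j}\frac{t(1-t)\,(n_{i,j}(a)-n_{i,j}(b))^2}{p_i\,\big(t\,n_{i,j}(a)+(1-t)\,n_{i,j}(b)\big)},\tag{7}$$
with $0/0=0$. For a tensor and $0<t<1$, each mode with $a_i\ne b_i$ contributes $(1-t)/p_i+t/p_i$. So (7) equals $\delta_p(a,b)$.

The tensors with support $S$ form a class closed under scaling, so Theorem 1 gives the stated equivalence. Finally, $w_B(a)=0$ implies $w_B(b)\le\delta_p(a,b)$. Any $b$ with an index outside $B$ therefore witnesses $p$-irreducibility when $\delta_p(S)<1$. ∎

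For matrices, the sufficient condition of [11] turns out to be necessary as well, once the case of equality is added.

**Corollary 10.** *Let $f$ be a positive matrix and $\Delta=\max\log\frac{f_{ij}f_{kl}}{f_{il}f_{kj}}$. Then (i) holds if and only if $\tanh^2(\Delta/4)\le(p_1-1)(p_2-1)$.*

*Proof.* Positive tensors are $p$-irreducible, so by Theorem 2(a) we may assume that $f$ is $2\times2$. Let $\mu^{\mathbf x}$ have rows $(\alpha,\beta)$ and $(\gamma,\zeta)$. The two indices have correlation
$$\varrho=\frac{\alpha\zeta-\beta\gamma}{\sqrt{(\alpha+\beta)(\zeta+\gamma)(\alpha+\gamma)(\zeta+\beta)}}.$$
The condition $\kappa(\mu^{\mathbf x})\le1$ says that $s^2+t^2+2\varrho st\le p_1s^2+p_2t^2$ for all real $s,t$. This means $\varrho^2\le(p_1-1)(p_2-1)$.

By Cauchy–Schwarz, the denominator of $\varrho$ is at least $(\sqrt{\alpha\zeta}+\sqrt{\beta\gamma})^2$. Equality holds when $\alpha=\zeta$ and $\beta=\gamma$, which a choice of $\mathbf x$ achieves. Hence $\max_{\mathbf x}|\varrho|=\tanh(\Delta/4)$. ∎

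Without the scalings in (ii), there is no polynomial-time criterion unless P = NP.

**Proposition 11.** *For $m=5$ and $p=(2,\dots,2)$, it is coNP-hard to decide whether a given nonnegative rational tensor has exactly one positive maximizer.*

*Proof.* Take a graph on $[n]$ with adjacency matrix $A$ and independence number $\alpha$, and an integer $k\ge1$. The Motzkin–Straus theorem [15] states that the minimum of $w^T(I+A)w$ on the simplex is $1/\alpha$. So the quartic form
$$g(y)=(2k-1)\sum_{s,t}(I+A)_{st}\,y_s^2y_t^2-2\Big(\sum_sy_s^2\Big)^2$$
is positive definite if $\alpha<k$, and takes a negative value otherwise.

Choose an integer $K$ of polynomial size such that all monomials of degree four have positive coefficients $P_\beta$ in
$$P(u)=K(u_0+\dots+u_n)^4-g(u_1-u_0,\dots,u_n-u_0).$$
If $\alpha<k$, the barycentre is the only maximizer of $P$ on the simplex. Otherwise, by homogeneity of $g$, no maximizer is interior.

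Using binary expansions, write $P_\beta=\sum_lc_{\beta,l}^2$ with polynomially many positive integers $c_{\beta,l}$. Let $f$ be the tensor, symmetric in its first four modes, with
$$f(x,x,x,x,z)=\sum_{\beta,l}c_{\beta,l}\,x^\beta z_{\beta,l}.$$
For $x\ge0$ of norm one, the maximum over $z$ is $P(x\circ x)^{1/2}$. It is attained at a unique $z$, which is positive if $x$ is.

By Banach's theorem [5], a real symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Thus $\|f\|_p^2$ is the maximum of $P$ on the simplex.

If $(x_1,\dots,x_4,z)$ is a positive maximizer, then $(x_1,x_2)$ is a leading singular pair of the positive symmetric matrix $f(\cdot,\cdot,x_3,x_4,z)$. Perron's theorem gives $x_1=x_2$, and by symmetry all four vectors agree. The positive maximizers of $f$ therefore correspond to the interior maximizers of $P$. There is exactly one if $\alpha<k$ and none otherwise. ∎

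## 6. Positive tensors of arbitrary order

In this section $f$ has entries in $[1,R]$. We put $L=\log R$, $G=\hat h$ and $U(a)=\sum_ih_{i,a_i}^2$. Since $f$ is $p$-irreducible, (i) holds as soon as $\operatorname{Var}_\mu G\le(\min_ip_i)\,\mathbb E_\mu U$ for all $\mu=\mu^{\mathbf x}$ and all $\mathbf h$.

*Proof of Theorem 3(a).* Let $a,b$ be independent with law $\mu$, and put $\eta_i=h_{i,a_i}-h_{i,b_i}$. Then
$$\operatorname{Var}_\mu G=\tfrac12\mathbb E\Big(\sum_i\eta_i\Big)^2,\qquad\tfrac12\mathbb E\,\eta_i^2\le\mathbb E_\mu h_{i,a_i}^2.\tag{8}$$
Exchanging $a_i$ and $b_i$ changes the sign of $\eta_i$ and preserves $x^ax^b$, while $f_af_b$ stays in $[1,R^2]$. Average over all sets of exchanges. It then suffices to prove $\mathbb E[w(Z^2-K)]\le0$, where $K=1+4L$, the weight $w$ lies in $[1,R^2]$, and $Z$ is a sum of independent random signs with real coefficients and $\mathbb EZ^2=1$.

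Hoeffding's bound $\mathbb P(Z^2>s)\le2e^{-s/2}$ gives $\mathbb E(Z^2-K)_+\le\min(1,4e^{-K/2})$. Thus
$$\mathbb E[w(Z^2-K)]\le-4L+(e^{2L}-1)\min(1,4e^{-1/2-2L}).$$
For $L\le5/8$ the right side is nonpositive because $e^{2L}-1\le4L$. For $L\ge5/8$ it is negative because $4e^{-1/2}<5/2$. ∎

The sharp constant comes from the next lemma. Let $J(\alpha,\nu)=\alpha\log(\alpha/\nu)-\alpha+\nu$. Summing $J$ over the entries of two probability vectors gives their relative entropy.

**Lemma 12.** *Let $\alpha,\beta\ge0$ and $\nu>0$.*

*(a) For each $t\in(0,1)$ there is $s\in(0,1)$, depending only on $t$, such that*
$$\frac{(\alpha-\beta)^2}{\alpha/(1-t)+\beta/t}\le e\,\big(sJ(\alpha,\nu)+(1-s)J(\beta,\nu)\big).$$

*(b) If $T\ge e^2$, then $(\alpha-\nu)^2\le2J(\alpha,\nu)\,(\alpha/\log T+T\nu)$.*

*Proof.* (a) By symmetry let $t\le1/2$, and take $s=1/e$. By homogeneity and continuity let $\alpha=1$. The right side is smallest at $\nu=s+(1-s)\beta$. Its value $H(\beta)$ there satisfies
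$$H(0)=1,\qquad H(1)=H'(1)=0,\qquad H''(\beta)=\frac{1-s}{\beta(s+(1-s)\beta)}.$$

Let $\beta\le1$. By Cauchy–Schwarz, the left side is at most $(1-\sqrt\beta)^2$. The difference $\phi=H-(1-\sqrt\beta)^2$ satisfies $\phi(0)=\phi(1)=\phi'(1)=0$. Its second derivative has the sign of $2(1-s)\sqrt\beta-s-(1-s)\beta$, which increases on $[0,1]$ from a negative to a positive value. So $\phi$ is first concave and then convex, and hence nonnegative.

Let $\beta\ge1$. The left side is at most $(\beta-1)^2/(2\beta+2)$. This function and its derivative vanish at $1$. Its second derivative is
$$\frac4{(\beta+1)^3}\le\frac{16}{27\beta^2}\le\frac{1-s}{\beta^2}\le H''(\beta).$$

(b) If $\alpha\le T\nu$, use $J(\alpha,\nu)\ge(\alpha-\nu)^2/(2\max(\alpha,\nu))$. Otherwise use $J(\alpha,\nu)\ge\alpha(\log T-1)\ge\frac12\alpha\log T$ and $(\alpha-\nu)^2\le\alpha^2$. ∎

*Proof of Theorem 3(b), sufficiency.* Normalize each $\mathbf x_i$ to be a probability vector. Let $\nu(a)=x^a$ be their product, and let $\omega(a)=f_a\nu(a)$, which is proportional to $\mu$. Normalize $\mathbf h$ by $\sum_a\omega(a)U(a)=1$, so that $\mathbb E_\nu U\le1$. It suffices to find $c$ with
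$$\sum_a\omega(a)(G(a)-c)^2\le(e+o(1))L,$$
where the error term depends only on $L$.

For a probability $\alpha$ on $S$, put $\mathcal D(\alpha)=\sum_iD(\alpha_i\|\nu_i)$. Subadditivity of entropy gives $\mathcal D(\alpha)\le D(\alpha\|\nu)$. Let $L'=L+3\log(1+L^2)$ and $K=eL'$.

Suppose that $\mathcal D(\alpha),\mathcal D(\beta)\le L'$. Apply Cauchy–Schwarz and Lemma 12(a) to $\sum_{i,j}(\alpha_{i,j}-\beta_{i,j})h_{i,j}$. This gives
$$(\mathbb E_\alpha G-\mathbb E_\beta G)^2\le K\inf_{0<t<1}\Big(\frac{\mathbb E_\alpha U}{1-t}+\frac{\mathbb E_\beta U}t\Big)=K\big(\sqrt{\mathbb E_\alpha U}+\sqrt{\mathbb E_\beta U}\big)^2.$$
So the closed intervals with centre $\mathbb E_\alpha G$ and radius $\sqrt{K\mathbb E_\alpha U}$, for $\mathcal D(\alpha)\le L'$, meet pairwise. They therefore have a common point $c$. The choice $\alpha=\nu$ shows that $|c-\mathbb E_\nu G|\le\sqrt K$.

Fix $\sigma>1$. Partition $\{G\ne c\}$ into the sets $A=\{r\le\pm(G-c)<\sigma r\}$, where $r$ runs through the integer powers of $\sigma$. The sets with $\omega(A)<(1+r)^{-3}$ contribute at most
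$$C_\sigma=2\sigma^2\sum_rr^2(1+r)^{-3}<\infty.$$
For any other set $A$, let $\alpha$ be $\omega$ conditioned on $A$. Then
$$\mathcal D(\alpha)\le\log\frac R{\omega(A)}\le L+3\log(1+r).$$
We claim that $r^2\le K\mathbb E_\alpha U$ once $L$ exceeds an absolute constant.

If $r\le L^2$, then $\mathcal D(\alpha)\le L'$, and the claim follows from the choice of $c$.

If $r>L^2$, Cauchy–Schwarz and Lemma 12(b) with $T=r$ give
$$(r-\sqrt K)^2\le(\mathbb E_\alpha G-\mathbb E_\nu G)^2\le2(L+4\log r)\Big(\frac{\mathbb E_\alpha U}{\log r}+r\Big).$$
Since $L<\sqrt r$, we have $(r-\sqrt K)^2-2r(L+4\log r)\ge r^2/2$ for large $L$. Hence $r^2\le(2L/\log L+16)\,\mathbb E_\alpha U\le K\mathbb E_\alpha U$.

By the claim, each such $A$ contributes at most $\sigma^2K\sum_{a\in A}\omega(a)U(a)$. The total is at most $C_\sigma+\sigma^2K$. Since $K\sim eL$ and $\sigma>1$ is arbitrary, the assertion follows. ∎

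*Proof of Theorem 3(b), sharpness.* Write $p=(e-\varepsilon)L$ for the common exponent. Put $\lambda=(1-\varepsilon/4)L$ and $k=\lceil e\lambda\rceil$. For $a\in\{1,2\}^m$, let $N(a)$ count the entries equal to $2$. Set $f_a=R$ if $N(a)\in\{0,k\}$, and $f_a=1$ otherwise.

Take $\mathbf x_i=(1,s)$ with $s=\lambda/m$. As $m\to\infty$, the law of $N$ under $\mu^{\mathbf x}$ converges, together with its moments, to a limit law. This law is proportional to the weights $\lambda^n/n!$, with those at $n=0$ and $n=k$ multiplied by $R$.

By Stirling's formula, $\pi_k=\lambda^k/k!$ is of order $L^{-1/2}$. The other values of $n$ contribute $O(L^2R^{1-\varepsilon/4})$ to the unnormalized moments of order at most two. For the limit law we thus have
$$\mathbb EN\sim k\pi_k,\qquad\operatorname{Var}N\sim k^2\pi_k\qquad(R\to\infty).$$
Since $e(1-\varepsilon/4)>e-\varepsilon$, for large $R$ we can fix $m$ with $\operatorname{Var}N>p\,\mathbb EN$. This inequality persists on an interval of values of $s$. Testing with $\mathbf h_i=(0,1)$ shows that $\kappa(\mu^{\mathbf x})>1$ on this interval.

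By Lemma 6, a scaling $f^{\mathbf c}$ has a positive singular vector $\mathbf z$ which is not a maximizer. It remains to replace this scaling by a tensor with entries in $\{1,R\}$.

With $\xi=\mathbb EN/m$, we have $c_{i,2}/c_{i,1}=\chi(s):=s\,((1-\xi)/\xi)^{1/p}$. Moreover,
$$\frac{d\log\chi}{d\log s}=1-\frac{\operatorname{Var}N}{p(1-\xi)\mathbb EN}<0.$$
So we can choose $s$ with $\chi(s)=(n_2/n_1)^{1-1/p}$ for some positive integers $n_1,n_2$.

Let $\tilde f$ arise from $f$ by repeating, in every mode, the $j$th slice $n_j$ times. For $\mathbf y\in\mathbb S_+$, let $\tilde{\mathbf y}$ consist of $n_j$ copies of each $n_j^{-1/p}y_{i,j}$. Its blocks have norm one, and $\tilde f(\tilde{\mathbf y})$ is a constant multiple of $f^{\mathbf c}(\mathbf y)$. Thus $\tilde{\mathbf z}$ is not a maximizer of $\tilde f$. It satisfies (2), because each marginal is divided equally among the copies. ∎

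## 7. Partially symmetric tensors and hypergraphs

Identifying the arguments of a partially symmetric tensor within each symmetric group of modes gives a form as in Section 2. Theorem 1 therefore covers the $\ell^p$ eigenvectors of symmetric tensors and the singular vectors of partially symmetric rectangular tensors. In Theorem 2(b), the number $\delta_p(S)$ is replaced by the supremum of (7) over $a,b\in S$ and $0<t<1$.

Nikiforov [16, Section 5.2] asked which $r$-uniform hypergraphs have a unique positive eigenvector for the $p$-spectral radius. We answer the version of this question with arbitrary edge weights.

**Corollary 13.** *Let $S$ be the edge set of an $r$-uniform hypergraph without isolated vertices. Let $p>1$ and $\ell=\min_{a,b\in S}|a\cap b|$. The form $\sum_{a\in S}f_a\prod_{v\in a}x_v$ has exactly one positive maximizer on the unit $\ell^p$ sphere, for all weights $f_a>0$, if and only if one of the following holds.*

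*(a) $p>r-\ell$.*

*(b) $p=r-\ell$, and for every proper vertex subset $B$ containing an edge, some edge $b$ has $0<|b\setminus B|<p$.*

*Proof.* Here $m=1$, and (7) equals $|a\setminus b|/p$. Its maximum is $(r-\ell)/p$. The second condition in (b) is $p$-irreducibility. It is automatic when $p>r-\ell$, since $a\subset B$ implies $|b\setminus B|\le r-\ell$. Now apply Theorem 1. ∎

In particular, an unweighted $\ell$-intersecting hypergraph has a unique positive eigenvector for all $p>\max(1,r-\ell)$. The general theory [13, 16] requires $p\ge r$.

## 8. Computing the norm

Put $\mathbf u^k=(\mathbf x^{(k)})^{[p]}$ and $\mu^k=\mu^{\mathbf x^{(k)}}$. Iteration (1) reads $\mathbf u_i^{k+1}=\mu_i^k$, and it stays in $\mathbb S_{++}$. In this notation, the first part of the proof below also applies to forms, with $\theta_i$ in place of $1/p_i$ in the bound.

*Proof of Theorem 4.* Jensen's inequality gives monotonicity:
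$$\log\frac{f(\mathbf x^{(k+1)})}{f(\mathbf x^{(k)})}\ge\mathbb E_{\mu^k}\log\big(\mathbf x^{(k+1)}/\mathbf x^{(k)}\big)^a=\sum_i\theta_iD(\mathbf u_i^{k+1}\|\mathbf u_i^k)\ge0.$$

Let $\rho$ be a probability on $S$, and put $r_{i,j}=\rho_{i,j}/\mu^k_{i,j}$ and $F(a)=(\mathbf r^{[1/(\tau p)]})^a$. Then (3) says that $\mathbb E_{\mu^k}F\le1$. By Jensen's inequality, $\mathbb E_\rho\log F\le D(\rho\|\mu^k)$, that is,
$$\sum_i\theta_iD(\rho_i\|\mu_i^k)\le\tau D(\rho\|\mu^k).\tag{9}$$

Let $\mathbf x^*\in\mathbb S_+$ be any maximizer and take $\rho=\mu^{\mathbf x^*}$. Put
$$H_k=\sum_i\theta_iD(\rho_i\|\mathbf u_i^k),\qquad\epsilon_k=\log\frac{\|f\|_p}{f(\mathbf x^{(k)})}.$$
By (2), $\rho_{i,j}=(x^*_{i,j})^{p_i}$, and hence $D(\rho\|\mu^k)=H_k-\epsilon_k$. So (9) becomes
$$H_{k+1}\le\tau(H_k-\epsilon_k).$$
Multiply by $\tau^{-k-1}$ and sum to get
$$\sum_{l=0}^k\tau^{-l}\epsilon_l\le H_0\le\sum_i\theta_i\log d_i.$$
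Since $\epsilon_l$ is nonincreasing, the stated bound follows.

Every limit point of $\mathbf x^{(k)}$ is therefore a maximizer. Choose one as $\mathbf x^*$. Then $H_k$ is nonincreasing and tends to zero along a subsequence. Hence $H_k\to0$ and $\mathbf x^{(k)}\to\mathbf x^*$.

Now let $f$ be a $p$-irreducible tensor with $\delta_p(S)\le1$, so that $\mathbf x^*>0$. In the coordinates $\log(\mathbf x/\mathbf x^*)$, the derivative of (1) at its fixed point is
$$(M\mathbf h)_{i,j}=\frac1{p_i}\big(\mathbb E_\rho[\hat h\mid a_i=j]-\mathbb E_\rho\hat h\big).$$
For the inner product $\langle\mathbf h,\mathbf g\rangle=\sum_{i,j}p_i\rho_{i,j}h_{i,j}g_{i,j}$, we have $\langle M\mathbf h,\mathbf g\rangle=\operatorname{Cov}_\rho(\hat h,\hat g)$. So $M$ is positive semidefinite with norm $\kappa(\rho)\le1$. Linear convergence follows once we show that $\kappa(\rho)<1$.

Suppose instead that $\operatorname{Var}_\rho\hat h=\mathbb E_\rho W_{\mathbf h}>0$ for some $\mathbf h$. With $\eta_i$ as in (8), we have
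$$\Big(\sum_i\eta_i\Big)^2\le\delta_p(a,b)\sum_ip_i\eta_i^2\le\sum_ip_i\eta_i^2.$$
By (8), both inequalities must be equalities for all $a,b\in S$. So for each pair, either all $\eta_i$ vanish, or $\delta_p(a,b)=1$ and $p_i\eta_i$ has one nonzero value on $\{i:a_i\ne b_i\}$.

Let $C\subsetneq S$ be the set where $\hat h$ is maximal, and let $B$ be the set of indices of its elements. For two elements of $C$, all $\eta_i$ vanish. Thus $\mathbf h$ is constant on the part of $B$ in each mode.

If $a\in C$ and $b\in S\setminus C$, then $h_{i,b_i}<h_{i,a_i}$ whenever $b_i\ne a_i$. These indices of $b$ lie outside $B$, so $w_B(b)=\delta_p(a,b)=1$. Hence $B\ne\mathcal V$ and $w_B$ takes only the values $0$ and $1$ on $S$. This contradicts $p$-irreducibility. ∎

Under condition (i), inequality (5) also gives a stopping rule. The interval $[f(\mathbf x^{(k)}),\gamma^+(\mathbf x^{(k)})]$ contains $\|f\|_p$, and its length tends to zero.
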